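\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Valence and the pre-Schwarzian derivative]
{On valence of functions with restricted pre-Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker's univalence criterion is localized to the geodesics of an explicit
conformal metric in the unit disc $\D$. It follows that Becker's condition,
assumed only near $\partial\D$, implies bounded valence. This settles the
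open limiting case of a theorem of Becker and Pommerenke. More precisely,
for non-decreasing $\e$, the condition
\begin{equation*}\tag{$\star$}
|zf''(z)/f'(z)|\,(1-|z|^2)\le 1+\e(1-|z|),\quad z\in\D,
\end{equation*}
forces bounded valence if and only if $\e(h)\le e^{-c/h}$ for some $c>0$
and all small $h$.

An argument along geodesics also proves that $|f''/f'|\le\pi$ implies
univalence in $\D$. This replaces Kudryashov's constant $3.05\ldots$ by the
best possible one.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be analytic and locally univalent in the unit disc $\D$, and let
$P_f=f''/f'$ be its pre-Schwarzian derivative. By a classical theorem of
J.~Becker~\cite[Korollar~4.1]{B}, the function $f$ is univalent if
\begin{equation}\label{eq:becker}
|zP_f(z)|\,(1-|z|^2)\le 1
\end{equation}
for all $z\in\D$. Becker and Ch.~Pommerenke~\cite{BP1} proved that the
constant one is sharp. The corresponding criterion for the Schwarzian
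derivative $S_f=P_f'-P_f^2/2$, due to Z.~Nehari~\cite{N1}, is
$|S_f(z)|(1-|z|^2)^2\le2$.

Nehari's proof gives more than univalence. If $f$ takes the same value at
two points, then Nehari's bound fails somewhere on the hyperbolic geodesic
between them. B.~Schwarz~\cite{S} deduced that the valence is bounded as
soon as the bound holds near $\partial\D$. J.~Gr\"ohn and
J.~R\"atty\"a~\cite{GR} developed this localization further. They applied
the criterion near a single boundary point and in horodiscs, and turned
univalence in such regions into information on the preimages of a value.

Less is known for \eqref{eq:becker}, whose usual proof by Loewner chains is
global. Recall that $f$ has bounded valence if the number of preimages of
$w$ is bounded independently of $w\in\C$. Becker and
Pommerenke~\cite[Theorem~3.4]{BP2} showed that this is the case if
\begin{equation}\label{eq:BP}
|P_f(z)|\,(1-|z|^2)\le K,\quad R<|z|<1,
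\end{equation}
for some $K<1$ and $R<1$. J.-M.~Huusko and
T.~Vesikko~\cite[Section~1]{HV} record two open problems in this connection.
One is the case $K=1$ of \eqref{eq:BP}. The other is to find the sharp
pre-Schwarzian counterpart of the geodesic property above.

The first aim of this paper is to solve both problems, and to find out
exactly how far \eqref{eq:becker} can be exceeded before infinite valence
appears. The second aim is to determine the largest constant $M$ for which
$|P_f|\le M$ implies univalence, a problem that goes back to
S.~N.~Kudryashov~\cite{K}.

\section{Results}

\subsection{Localization of Becker's criterion}

We follow the localization principle of \cite{GR}, but with a different
family of curves. Consider the metric $\sigma(z)|dz|$ in $\D$, where
\begin{equation*}
\sigma(z)=
\begin{cases}
2, & |z|^2\le 1/2,\\
|z|^{-1}(1-|z|^2)^{-1/2}, & 1/2\le|z|^2<1.
\end{cases}
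\end{equation*}
A curve of least $\sigma$-length between two points is called a
$\sigma$-segment. Any two points of $\D$ are joined by one. Near
$\partial\D$ these curves are reflections of epicycloids in the unit
circle, see Example~\ref{ex:arch}.

\begin{theorem}\label{thm:geo}
Let $f$ be analytic and locally univalent in $\D$. If $f(z_1)=f(z_2)$ for
distinct $z_1,z_2\in\D$, then every $\sigma$-segment from $z_1$ to $z_2$
contains a point $z$ such that
\begin{equation}\label{eq:geo}
|P_f(z)|\,(1-|z|^2)^{1/2}>\sigma(z).
\end{equation}
\end{theorem}

For $|z|^2\ge1/2$, the inequality \eqref{eq:geo} is precisely the negation
of \eqref{eq:becker}. For every $z\in\D$ it implies $|P_f(z)|(1-|z|^2)>1$,
where the constant one cannot be increased by \cite{BP1}.

The proof shows that $|f(z)-f(z_1)|^2/(1-|z|^2)$ increases along the
segment for as long as \eqref{eq:geo} fails. Differential inequalities
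along geodesics of a conformal metric were used for the Schwarzian
derivative by Osgood and Stowe~\cite{OS}, and by Chuaqui and
Osgood~\cite{CO}.

\begin{corollary}\label{cor:local}
Let $f$ be analytic and locally univalent in $\D$, let $\zeta\in\partial\D$
and $0<\delta\le1/4$. If \eqref{eq:becker} holds in
$D(\zeta,\delta)\cap\D$, then $f$ is univalent in $D(\zeta,\delta/25)\cap\D$.

In particular, if \eqref{eq:BP} holds with $K=1$, or merely
\eqref{eq:becker} holds for $R<|z|<1$, then $f$ has bounded valence.
\end{corollary}

Here $D(\zeta,\delta)$ is a Euclidean disc. The earlier local results in
\cite{BP2} and \cite{HV} are obtained by composing $f$ with a conformal map
$T$ onto a subdomain. They need a constant below one in order to absorb the
term $P_T$ in the chain rule.

\subsection{Excess over Becker's bound}

Gevirtz~\cite{G} proved that every constant $K>1$ in \eqref{eq:BP} permits
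infinite valence. The next result locates the transition between his
theorem and Corollary~\ref{cor:local}.

\begin{theorem}\label{thm:excess}
Let $\e\colon(0,1]\to[0,\infty)$ be non-decreasing, and consider the locally
univalent analytic functions $f$ in $\D$ for which
\begin{equation}\label{eq:excess}
|zP_f(z)|\,(1-|z|^2)\le1+\e(1-|z|),\quad z\in\D.
\end{equation}

If there exists $c>0$ such that $\e(h)\le e^{-c/h}$ for all sufficiently
small $h$, then each of these functions has bounded valence.

Conversely, if there is no such $c$, then one of these functions takes some
value infinitely many times. It can be chosen arbitrarily close to the
identity, uniformly in $\D$.
\end{theorem}

Following \cite{GR}, Huusko and Vesikko studied the condition
\begin{equation}\label{eq:HV}
|P_f(z)|\,(1-|z|^2)\le1+C(1-|z|),\quad z\in\D.
\end{equation}
It implies \eqref{eq:becker} if $C\le1$, and they showed that for $C>1$ it
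still gives univalence in horodiscs of a fixed size. The valence, however,
becomes infinite at once.

\begin{corollary}\label{cor:HV}
For every $C>1$ there exists a locally univalent analytic function in $\D$
which satisfies \eqref{eq:HV} and takes some value infinitely many times.
\end{corollary}

Indeed, choose $h_0>0$ such that $(1+h^2)/(1-h)\le1+Ch$ for $0<h\le h_0$.
Then apply Theorem~\ref{thm:excess} with $\e(h)=h^2$, taking $f$ so close to
the identity that $|P_f(z)|\le1$ for $|z|\le1-h_0$.

\subsection{Kudryashov's problem}

In 1973 Kudryashov~\cite{K} proved that $|P_f|\le M$ implies univalence for
$M=3.05\ldots$, and we know of no later improvement. No constant $M>\pi$ is
admissible, because $e^{Mz}$ takes the same value at $\pm i\pi/M$. The
following theorem closes the gap.

\begin{theorem}\label{thm:pi}
If $f$ is analytic and locally univalent in $\D$, and $|P_f(z)|\le\pi$ for
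all $z\in\D$, then $f$ is univalent. The constant $\pi$ is best possible.
\end{theorem}

In this case we localize to hyperbolic geodesics, in the normalization of
Nehari~\cite{N2}. The new ingredient is a comparison function that depends
on $|P_f|$ itself.

\section{Examples}\label{sec:ex}

From now on we write
\begin{equation*}
\rho(z)=1-|z|^2,\qquad \psi_f(z)=zP_f(z).
\end{equation*}
The notation $x\lesssim y$ means that $x\le Cy$ for a constant $C$, and
$x\asymp y$ means $x\lesssim y\lesssim x$. In this section the constants are
absolute, and $0<a\le1/10$.

The two examples describe the extremal configuration for
Theorem~\ref{thm:geo}, and both are needed for Theorem~\ref{thm:excess}.
The first is a disc counterpart of the half-plane example in \cite{BP1}.

\begin{example}\label{ex:F}
Let $r_a=1/(1+2a)$, and
\begin{equation*}
g(w)=(-w)^{-a}\left(\frac{1+aw}{1+a}\right)^{1+a},\quad\text{so that}\quad
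\frac{g'(w)}{g(w)}=\frac{a(w-1)}{w(1+aw)}.
\end{equation*}
The principal branch satisfies $g(-r_a)=r_a$. The modulus $|g|$ is
single-valued, and its values at $0,\infty,1,-1/a$ are $\infty,\infty,1,0$.
Hence a continuation of the local inverse along a path in
$\Omega=\D\setminus(-1,0]$ stays in a compact subset of
$\C\setminus\{0,1,-1/a\}$, and meets no singularity. By the monodromy
theorem we obtain an analytic inverse $F_a$ in $\Omega$ with
$F_a(r_a)=-r_a$. Writing $w=F_a(z)$ and $\psi_a=\psi_{F_a}$, we have
\begin{equation}\label{eq:F}
zF_a'(z)=\frac{w(1+aw)}{a(w-1)},\qquad
\psi_a(z)=-\frac{1+a}{a(w-1)^2}.
\end{equation}

Bernoulli's inequality $x^{1+a}y^{-a}\ge(1+a)x-ay$, with
$x=|1+aw|^2/(1+a)^2$ and $y=|w|^2$, gives $|z|^2\ge1-a|w-1|^2/(1+a)$.
That is,
\begin{equation}\label{eq:Fbecker}
\rho(z)\,|\psi_a(z)|\le1,\quad z\in\Omega.
\end{equation}

We also claim that
\begin{equation}\label{eq:Fdecay}
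|F_a(z)|\ge\frac1{10},\qquad
|\psi_a(z)|\lesssim\frac{a}{\min_\pm|z-e^{\pm i\pi a}|^2},\qquad z\in\Omega.
\end{equation}
The first estimate holds because $\log|g(w)|\ge a\log10-2a|w-1|>0$ for
$|w|<1/10$. For the second, note that $|g|\ge1$ on $(0,\infty)$ by the
inequality of arithmetic and geometric means. Thus $F_a$ omits
$[0,\infty)$, and the continuous arguments satisfy $|\arg(-w)|<\pi$ and
\[
|\arg(1+aw)|=\frac{|\arg z+a\arg(-w)|}{1+a}<\pi.
\]
If $\pm\Imag w\ge0$, we therefore have
\[
\log z\mp i\pi a=-a\log w+(1+a)\log\Big(1+\frac{a(w-1)}{1+a}\Big),
\]
where $0\le\pm\arg w\le\pi$ and the other logarithms are principal. Since
$|w|\ge1/10$, we have $|\log w|\lesssim|w-1|$. This gives
$|z-e^{\pm i\pi a}|\lesssim a|w-1|$ when $a|w-1|\le1/2$, and otherwise the
same bound is trivial. Now \eqref{eq:Fdecay} follows from \eqref{eq:F}.
\end{example}

\begin{example}\label{ex:arch}
For $-\pi<\theta<\pi$, set
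\[
Z=1+a+ae^{-i\theta},\qquad z(\theta)=e^{ia\theta}/Z,\qquad
w(\theta)=-e^{-i\theta}/Z.
\]
The curve $\Gamma_a$ traced by $z(\theta)$ runs from $e^{-i\pi a}$ to
$e^{i\pi a}$, and lies within distance $O(a)$ of the point $1$. Its point of
least modulus is $z(0)=r_a$, where the tangent is vertical. Since
$1+aw(\theta)=(1+a)/Z$, continuation from $\theta=0$ gives
$F_a(z(\theta))=w(\theta)$. From $|Z|^2=1+2a(1+a)(1+\cos\theta)$ we compute
\begin{equation}\label{eq:arch}
w-1=-\frac{(1+a)(1+e^{-i\theta})}{Z},\quad
\frac{z'}{z}=-ia(w-1),\quad
\rho(z)=\frac{a|w-1|^2}{1+a}.
\end{equation}
It follows that $\sigma(z)^2|z'|^2=a(1+a)$ and
$\sigma(z)^2\Imag(\overline{z}z')=a+1/2$. These are the two first integrals
of the geodesic equation of a radial metric, and $|z(\theta)|$ has only one
critical point. Hence $\Gamma_a$ is a $\sigma$-geodesic, and $\arg z$
increases along it.

By \eqref{eq:F} and \eqref{eq:arch} we have $\rho|\psi_a|=1$ and
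$\psi_a\cdot(z'/z)^2>0$ on $\Gamma_a$. In terms of the unit tangent $\tau$
this reads
\begin{equation}\label{eq:onarch}
\psi_a(z)=\frac{z\,\overline{\tau}^{\,2}}{\overline{z}\,\rho(z)},
\quad z\in\Gamma_a.
\end{equation}
Thus equality holds in \eqref{eq:becker} along the whole geodesic, and $F_a$
has the same limit, namely $1$, at its two ends.
\end{example}

\section{Proof of Theorem~\ref{thm:geo}}\label{sec:geo}

The density $\sigma$ is non-decreasing in $|z|$, so radial projection onto
a closed disc $\{|z|\le R\}$ does not increase $\sigma$-length. Therefore
$\sigma$-segments exist by compactness. Let
$\lambda=\min\{1,1/(2|z|^2)\}$. Then
\begin{equation}\label{eq:sigma}
\nabla\log\sigma=\frac{2(1-\lambda)z}{\rho},\qquad
\frac{\sigma^2}{\rho}=\frac{4\lambda(1-\lambda|z|^2)}{\rho^2}.
\end{equation}
The gradient is locally Lipschitz. Hence a $\sigma$-segment
$\gamma\colon[0,\ell]\to\D$, parametrized by Euclidean arc length $s$, is of
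class $C^2$ and satisfies the geodesic equation $\gamma''=i\kappa\gamma'$,
where $\kappa$ is the derivative of $\log\sigma$ in the direction $i\gamma'$.
Below, all functions of $z$ are evaluated at $\gamma(s)$. Write
\[
\overline{\gamma}\gamma'=X+iY,\qquad U_0=p_0+iv_0=-\frac{X+iY}{\rho}.
\]
Then $\kappa=2(1-\lambda)v_0$, $\rho'=-2X$ and $X'=1-\kappa Y$, which gives
\[
p_0'=-1/\rho-\kappa v_0-2p_0^2.
\]

Let $\gamma$ join $z_1$ to $z_2$. By shortening it, we may assume that
$f(\gamma(s))\ne f(z_1)$ for $0<s<\ell$. Define
\[
U=p+iv=\frac{\gamma'\,f'(\gamma)}{f(\gamma)-f(z_1)},\qquad q=p-p_0.
\]
Since $f'$ does not vanish,
\begin{equation}\label{eq:ends}
q(s)\to+\infty\ \text{ as } s\to0^+,\qquad
q(s)\to-\infty\ \text{ as } s\to\ell^-.
\end{equation}
From $U'=(i\kappa+\gamma'P_f)U-U^2$ we obtain
\[
q'=v^2-p^2+2p_0^2+\frac1\rho-2(1-\lambda)v_0(v-v_0)+\Real(\gamma'P_fU).
\]
After adding $(1+\lambda)(p^2-p_0^2)$, the right-hand side becomes
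\[
(1-\lambda)(v-v_0)^2+\lambda|U|^2+\Real(\gamma'P_fU)
+(1-\lambda)|U_0|^2+\frac1\rho.
\]
The last two terms sum to $(1-\lambda|\gamma|^2)/\rho^2$. We complete the
square and use \eqref{eq:sigma} to arrive at the identity
\begin{equation}\label{eq:identity}
\begin{split}
q'+(1+\lambda)(p+p_0)\,q
&=(1-\lambda)(v-v_0)^2
+\lambda\bigg|U+\frac{\overline{\gamma'P_f}}{2\lambda}\bigg|^2\\
&\qquad+\frac1{4\lambda}\left(\frac{\sigma^2}{\rho}-|P_f|^2\right).
\end{split}
\end{equation}

If \eqref{eq:geo} holds nowhere on $\gamma$, then the right-hand side of
\eqref{eq:identity} is non-negative. In that case the product of $q$ and a
positive integrating factor is non-decreasing on $(0,\ell)$. Hence $q$
cannot pass from positive to negative values, which contradicts
\eqref{eq:ends}.

\section{Proof of Corollary~\ref{cor:local}}\label{sec:local}

Let $d=\delta/25$ and $z_1,z_2\in D(\zeta,d)\cap\D$. Join these points by
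two radial segments and an arc of the circle $|z|=1-d$. The arc has length
at most $2(1-d)\arcsin d\le2d$, and $\sigma(z)\le(1-|z|)^{-1/2}$ on the whole
path. Its $\sigma$-length is therefore at most $6\sqrt d=1.2\sqrt\delta$.

On the other hand, $\sigma\ge(2\delta)^{-1/2}$ in $D(\zeta,\delta)\cap\D$. A
path from $z_1$ to $z_2$ that leaves $D(\zeta,\delta)$ thus has
$\sigma$-length at least $2(\delta-d)(2\delta)^{-1/2}>1.3\sqrt\delta$.
Consequently, every $\sigma$-segment from $z_1$ to $z_2$ lies in
$D(\zeta,\delta)$. Since $|z|^2>1/2$ there, the first assertion follows from
Theorem~\ref{thm:geo}.

If \eqref{eq:becker} holds for $R<|z|<1$, then each point of $\overline\D$
has a neighborhood $V$ such that $f$ is univalent in $V\cap\D$. Finitely
many of these cover $\overline\D$, and the second assertion follows.

\section{Proof of Theorem~\ref{thm:excess}}

\subsection{The first assertion}

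Suppose that $f$ satisfies \eqref{eq:excess}, and $\e(h)\le e^{-c/h}$ for
small $h$. Comparison constants in this subsection may depend on $\e$ and
$c$. We first show that two nearby points with the same image force $\psi_f$
to be very close to one of the extremals.

\begin{lemma}\label{lem:rigid}
There exists $\delta>0$ with the following property. If
$\zeta\in\partial\D$, and $f(z_1)=f(z_2)$ for distinct
$z_1,z_2\in D(\zeta,\delta)\cap\D$, then $z_1,z_2\in\xi\Gamma_a$ for some
$\xi\in\partial\D$ and $a\asymp|z_1-z_2|$. Moreover,
\begin{equation}\label{eq:rigid}
\int_{J_a}|\psi_f(\xi z)-\psi_a(z)|^2\,|dz|\lesssim a^{-1}e^{-c/(2a)}.
\end{equation}
Here $J_a$ is a subarc of $\Gamma_a$ of length $\asymp a$, on which
$\rho\asymp a$ and arc length is comparable to chord length.
\end{lemma}

\begin{proof}
A $\sigma$-segment from $z_1$ to $z_2$ lies in $D(\zeta,25\delta)$ by
Section~\ref{sec:local}. We shorten it as in Section~\ref{sec:geo}, and keep
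the notation used there. Let $h=\max(1-|\gamma|)$ and $\eta=e^{-c/h}$, so
that $\rho|\psi_f|\le1+\eta$ on $\gamma$. The symbol $o(1)$ refers to
$\delta\to0$; in particular $\lambda=1/2+o(1)$ and $\eta=o(1)$.

Set $Q=\rho q$, and let a dot denote differentiation with respect to $t$,
where $dt=ds/\rho$. Multiplying \eqref{eq:identity} by $\rho^2$, we get
\begin{equation}\label{eq:Q}
\dot Q\ge2\lambda XQ-(1+\lambda)Q^2+H-2\eta,
\end{equation}
where
\[
H=\rho^2\left((1-\lambda)(v-v_0)^2
+\lambda\bigg|U+\frac{\overline{\gamma'P_f}}{2\lambda}\bigg|^2\right)\ge0.
\]
Further, $X$ is increasing, because
\[
\dot X=\rho+2(1-\lambda)Y^2=1-X^2+o(1).
\]

Consider the barrier $B=3\eta(4-3X)>0$. At any point where $Q=B$ and
$X\ge-1/3$, the inequality \eqref{eq:Q} gives
\[
\dot Q-\dot B\ge\eta\big(7+12X-18X^2+o(1)\big)\ge\eta\big(1+o(1)\big)>0.
\]
So if $Q>B$ at a point where $X\ge-1/3$, then $Q>B$ from there on, contrary
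to \eqref{eq:ends}. Hence $Q\le15\eta$ wherever $X\ge-1/3$. Reversing the
curve changes the signs of $X$ and $Q$, and so $Q\ge-15\eta$ wherever
$X\le1/3$.

By \eqref{eq:ends}, it follows that $X<-1/3$ near the initial point and
$X>1/3$ near the terminal point. On the intermediate arc $J=\{|X|\le1/3\}$
we have $|Q|\le15\eta$, and the $t$-length of $J$ is $\asymp1$. Integrating
\eqref{eq:Q}, we find $\int_JH\,dt\lesssim\eta$. Since
$U-U_0=q+i(v-v_0)$ and $2\lambda U_0=-\gamma'/(\gamma\rho)$, this implies
\begin{equation}\label{eq:L2}
\int_J\rho^2\,\bigg|\psi_f-
\frac{\gamma\,\overline{\gamma'}^{\,2}}{\overline{\gamma}\rho}\bigg|^2dt
\le\int_J\rho^2\,\big|2\lambda U_0+\overline{\gamma'P_f}\big|^2\,dt
\lesssim\eta.
\end{equation}

At the point where $X=0$ the modulus of $\gamma$ is least, and the tangent
is orthogonal to the radius. Write this point as $\xi r_a$ with $|\xi|=1$;
then $h=1-r_a\le2a$. By Example~\ref{ex:arch} and uniqueness for the
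geodesic equation, the original segment is a subarc of $\xi\Gamma_a$. Put
$J_a=\overline{\xi}J$. As $\dot\rho=-2X\rho$, we have $\rho\asymp a$ on $J$,
and so $J$ has length $\asymp a$. Also $|Y|\ge1/2$ on $J$, so that arc
length there is comparable to the change in $\arg z$, and hence to chord
length. Since $\arg z$ is monotone on $\Gamma_a$, which has diameter $O(a)$,
we conclude $|z_1-z_2|\asymp a$. Finally, \eqref{eq:rigid} follows from
\eqref{eq:onarch} and \eqref{eq:L2}.
\end{proof}

Assume now that the valence of $f$ is unbounded. By compactness there is
$\zeta\in\partial\D$ such that, for every $N$, some $N$ distinct points of
$D(\zeta,1/N)\cap\D$ have the same image. Apply Lemma~\ref{lem:rigid} to a
closest pair and to a farthest pair among them, and denote the resulting
parameters by $(\xi,a)$ and $(\xi^*,b)$, respectively. Then $b\to0$ and
$a/b\to0$ as $N\to\infty$. The hypothesis is invariant under rotations, so
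we may assume $\xi=1$.

The curve $\xi^*\Gamma_b$ lies within distance $O(b)$ of the point $1$. By
\eqref{eq:onarch} and \eqref{eq:rigid}, there is $z^*\in\xi^*J_b$ such that
\[
|\psi_f(z^*)|\gtrsim1/b,\qquad \rho(z^*)\asymp|1-z^*|\asymp b.
\]
At the same time $|\psi_a(z^*)|\lesssim a/b^2=o(1/b)$ by \eqref{eq:Fdecay}.
Choose a constant $c_0>0$ such that $\rho(z^*)/|1-z^*|^2\ge2c_0/b$, and set
\[
T(z)=\frac{1+z}{1-z}-\frac{c_0}{b},\qquad
\Phi(z)=\frac{(1-z)^2}{b}\big(\psi_f(z)-\psi_a(z)\big).
\]
For large $N$, the horodisc $\Delta=\{\Real T>0\}$ lies in $\Omega$, and
contains $z^*$ and $J_a$. Since $|1-z|^2<b\rho(z)/c_0$ in $\Delta$,
\eqref{eq:excess} and \eqref{eq:Fbecker} show that $|\Phi|\le C$ in $\Delta$,
where $C$ is independent of $N$. Moreover, $|\Phi(z^*)|\gtrsim1$. By
\eqref{eq:rigid} and Chebyshev's inequality, after increasing $C$, we have
$|\Phi|\le Ce^{-c/(4a)}$ on a compact set $E\subset J_a$ of length
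$\asymp a$.

The Green function of $\Delta$ is
\[
G(z,y)=\frac12\log\left(1+
\frac{4\Real T(z)\,\Real T(y)}{|T(z)-T(y)|^2}\right).
\]
We have $\Real T\asymp|T|\asymp1/a$ on $J_a$, and
$\Real T(z^*)\asymp|T(z^*)|\asymp1/b$. Consequently,
\[
G(z^*,y)\gtrsim\frac ab,\qquad G(z,y)\le\log\frac{a}{|z-y|}+O(1),
\qquad z,y\in J_a.
\]
The potential $V(z)=a^{-1}\int_EG(z,y)\,|dy|$ is continuous, harmonic in
$\Delta\setminus E$, and vanishes on $\partial\Delta$. By these estimates
$V\lesssim1$ on $E$ and $V(z^*)\gtrsim a/b$. The function $\log(C/|\Phi|)$ is
non-negative and superharmonic in $\Delta$, and at least $c/(4a)$ on $E$.
The minimum principle yields
\[
\log\frac{C}{|\Phi(z^*)|}\gtrsim\frac{V(z^*)}{a}\gtrsim\frac1b
\longrightarrow\infty,\quad N\to\infty.
\]
This contradicts $|\Phi(z^*)|\gtrsim1$, and proves the first assertion.

\subsection{The second assertion}

In this case $\e>0$ everywhere, and $h\log(1/\e(h))\to0$ along a sequence
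$h\to0$. Replacing $\e$ by $\min\{\e,1/2\}$, we may assume $\e\le1/2$.

Let $\mathcal A$ be the class of locally univalent analytic functions which
satisfy \eqref{eq:excess}, $f(0)=0$ and $f'(0)=1$. Integration gives
$|f'(z)|\lesssim(1-|z|)^{-3/4}$ uniformly in $\mathcal A$. Thus $\mathcal A$
is equicontinuous on $\overline\D$, and locally uniform convergence in
$\mathcal A$ is uniform. The class is also closed under such convergence. By
a \emph{dilation} we mean a function $f_0(z)=f(rz)/r$, where
$f\in\mathcal A$ and $0<r<1$. Since $\psi_f(0)=0$, the Schwarz lemma gives
\begin{equation}\label{eq:dil}
\rho(z)|\psi_{f_0}(z)|\le r\rho(z)\max_{|y|=|z|}|\psi_f(y)|
\le r+\e(1-|z|),\quad z\in\D.
\end{equation}

\begin{lemma}\label{lem:step}
Let $f_0$ be a dilation and $\zeta\in\partial\D$. Then there exist
$f\in\mathcal A$, arbitrarily close to $f_0$ on $\overline\D$, and distinct
$z_1,z_2\in\D$, arbitrarily close to $\zeta$, such that $f(z_1)=f(z_2)$.
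\end{lemma}

\begin{proof}
We may assume $\zeta=1$. Let $h\to0$ along the sequence above, and put
\[
a=110h,\qquad\eta=h\,\e(h),\qquad\text{so that}\quad a\log(1/\eta)\to0.
\]
We perturb $\psi_a$ and attach it to $\psi_{f_0}$ by a standard
$\overline\partial$-correction.

\emph{Construction.} Define
\[
k(w)=\frac{w-1}{(1+a)w}-\frac12,\qquad
\widetilde\psi=\psi_a\cdot\big(1+\eta\,k\circ F_a\big).
\]
The function $k\circ F_a$ is uniformly bounded by \eqref{eq:Fdecay}. We have
$\Real k(w)\le-1/4$ for $|w-1|\le1/5$, and $k(w(\theta))=1/2+e^{i\theta}$.

On the set $W=\{z\in\Omega:\rho|\psi_a|>1/2\}$, the estimate
\eqref{eq:Fdecay} gives $\sum_\pm\rho(z)/|z-e^{\pm i\pi a}|^2\ge c_1/a$ with
an absolute constant $c_1>0$. Hence the inner function
\[
S(z)=\exp\left(-\frac{2a}{c_1}\log\frac1\eta\,
\sum_\pm\frac{e^{\pm i\pi a}+z}{e^{\pm i\pi a}-z}\right)
\]
satisfies $|S|\le\eta^2$ on $W$. Moreover, $S\to1$ uniformly outside any
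neighborhood of the point $1$.

Fix a smooth function $0\le\chi\le1$, supported in $D(1,1/2)$ and equal to
one in $D(1,1/4)$. By \eqref{eq:Fdecay}, the function
$\widetilde\psi\,\overline\partial\chi/(zS)$ is $O(a)$ in $\D$. Its Cauchy
transform $u$ over $\D$ is therefore $O(a)$, and solves
$\overline\partial u=\widetilde\psi\,\overline\partial\chi/(zS)$. Then
\[
\psi=\chi\widetilde\psi+S\cdot(\psi_{f_0}-zu)
\]
is analytic in $\D$, vanishes at the origin, and tends to $\psi_{f_0}$
locally uniformly. Define $f$ by $\psi_f=\psi$, $f(0)=0$ and $f'(0)=1$.

\emph{Verification of \eqref{eq:excess}.} Fix $0<\delta<1/4$ such that
$\rho\,(|\psi_{f_0}|+1)\le1/4$ in $D(1,\delta)\cap\D$, and let $h$ be small.
Outside $D(1,\delta)$ we have $|\psi|\le|\psi_{f_0}|+O(a)$, and
\eqref{eq:excess} follows from \eqref{eq:dil}. At the points of
$D(1,\delta)\cap\D$ outside $W$ we have $\rho|\psi|\le3/4+O(\eta)<1$. In
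$D(1,\delta)\cap W$, the bound \eqref{eq:Fbecker} gives
\[
\rho|\psi|\le|1+\eta k(w)|+\eta^2,\qquad w=F_a(z).
\]
If $|w-1|\le1/5$, this is at most $1-\eta/4+O(\eta^2)<1$. If $|w-1|>1/5$,
then $\rho(z)>a/55$ by \eqref{eq:F} and the definition of $W$. Hence
$1-|z|>h$, and
\[
\rho|\psi|\le1+O(\eta)\le1+\e(h)\le1+\e(1-|z|).
\]
Thus $f\in\mathcal A$, and $f\to f_0$ uniformly.

\emph{Two points with the same image.} Let $\widetilde f$ be the constant
multiple of $f$ for which $\widetilde f'(r_a)=F_a'(r_a)$, and let
$L(\theta)=\log(\widetilde f'/F_a')(z(\theta))$ with $L(0)=0$. Then
$L'=(\psi-\psi_a)z'/z$. Since $\Gamma_a\subset D(1,\delta)\cap W$, the
formulas \eqref{eq:F} and \eqref{eq:arch} give
\[
\big(w(\theta)-1\big)L'(\theta)
=i(1+a)\,\eta\,\big(\tfrac12+e^{i\theta}\big)+O(\eta^2).
\]
Put $\theta_0=\pi-\pi\eta/2$ and $z_\pm=z(\pm\theta_0)$. Since
$|w(\theta)-1|\asymp\pi-|\theta|$, we have $L=O(\eta\log(1/\eta))=o(1)$ on
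$[-\theta_0,\theta_0]$. Also
$w(\pm\theta_0)-1=\pm i\pi\eta/2+o(\eta)$. Integration by parts yields
\begin{align*}
\widetilde f(z_+)-\widetilde f(z_-)
&=\Big[(w-1)e^L\Big]_{-\theta_0}^{\theta_0}
-\int_{-\theta_0}^{\theta_0}(w-1)L'e^L\,d\theta\\
&=i\pi\eta-i\pi\eta+o(\eta)=o(\eta).
\end{align*}

Let $d=(1-|z_+|)/10$. By \eqref{eq:F} and \eqref{eq:arch}, we have
$d\asymp a\eta^2$ and $d\,|\widetilde f'(z_+)|\asymp\eta$. In $D(z_+,d)$ the
condition \eqref{eq:excess} gives $|P_f|\le1/(9d)$, and so
$|\widetilde f'/\widetilde f'(z_+)-1|<1/2$. By Rouch\'e's theorem,
$\widetilde f(D(z_+,d))$ contains the disc of radius
$d\,|\widetilde f'(z_+)|/2$ about $\widetilde f(z_+)$. For small $h$ it thus
contains $\widetilde f(z_-)$, whereas $z_-\notin D(z_+,d)$ because
$|z_+-z_-|\asymp a$. This provides the two points.
\end{proof}

In Lemma~\ref{lem:step} we may require $|z_1|<|z_2|$. Indeed, let $\phi$ be
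the analytic function near $z_1$ with $f\circ\phi=f$ and $\phi(z_1)=z_2$. If
$|\phi(z)|\equiv|z|$, then $\phi$ is a non-trivial rotation, which is
incompatible with $f'(0)\ne0$. So an arbitrarily small displacement of the
pair makes the moduli different.

We now construct dilations $f_n$, points $\zeta_n\in\partial\D$, and distinct
points $y_{n,1},\dotsc,y_{n,n}\in\D$ such that $f_n(y_{n,j})=f_n(\zeta_n)$
for all $j$. Start with $f_0(z)=z$ and $\zeta_0=1$. At stage $n$, apply
Lemma~\ref{lem:step} to $f_n$ and $\zeta_n$, obtaining $f$ and
$|z_1|<|z_2|$. The value $f(z_2)$ is close to $f_n(\zeta_n)$, so by
Rouch\'e's theorem $f$ also takes it at a point $y_j$ close to $y_{n,j}$, for
each $j\le n$. With $r=|z_2|$, set
\[
f_{n+1}(z)=\frac{f(rz)}{r},\quad \zeta_{n+1}=\frac{z_2}{r},\quad
y_{n+1,j}=\frac{y_j}{r},\quad y_{n+1,n+1}=\frac{z_1}{r}.
\]
Since $r$ is close to one, the differences $f_{n+1}-f_n$ and
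$y_{n+1,j}-y_{n,j}$ can be made as small as we please. Choose them so that
$f_n$ converges uniformly, and each sequence $\{y_{n,j}\}_{n\ge j}$ converges
within its own closed disc in $\D$, these discs being pairwise disjoint. The
limit function belongs to $\mathcal A$, is as close to the identity as
desired, and has the same value at the infinitely many points
$\lim_ny_{n,j}$. This completes the proof of Theorem~\ref{thm:excess}.

\section{Proof of Theorem~\ref{thm:pi}}

Suppose that $f$ takes the same value at two distinct points. After a
rotation of the variable, these points are $T(x_1)$ and $T(x_2)$, where
$-1<x_1<x_2<1$ and
\[
T(z)=\frac{z+i\beta}{1-i\beta z},\quad 0\le\beta<1.
\]
Note that $|T'(x)|=(1-\beta^2)/(1+\beta^2x^2)\le1$ for real $x$. Put
$g=f\circ T$ and $\omega=(P_f\circ T)/\pi$, so that $|\omega|\le1$ in $\D$.
The function $u=(g-g(x_1))/\sqrt{g'}$ vanishes at $x_1$ and $x_2$, and solves
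$u''+Au=0$ with
\[
A=\frac{S_g}{2}=\frac\pi2\,\omega'T'-\frac{\pi^2}{4}\,(\omega T')^2.
\]

It suffices to find a real function $p\in C^1(-1,1)$ such that
\begin{equation}\label{eq:riccati}
p'+p^2+\Real A\le0\quad\text{on }(-1,1).
\end{equation}
For then integration by parts gives
\[
0=\int_{x_1}^{x_2}\big(|u'|^2-|u|^2\Real A\big)\,dx
\ge\int_{x_1}^{x_2}|u'-pu|^2\,dx,
\]
and $u'=pu$ together with $u(x_1)=0$ forces $u\equiv0$, a contradiction.

On $(-1,1)$, let $h=1-|\omega|^2\in[0,1]$ and
$\alpha=\Real(\omega T')\in[-1,1]$, and define
\[
p(x)=-\frac\pi2\tan\frac{\pi x}{2}+\frac\pi4\,x\,h(x).
\]
We have $h'=-2\Real(\overline\omega\omega')$ and
$-\Real\big((\omega T')^2\big)\le1-h-2\alpha^2$. Therefore
\begin{equation}\label{eq:pi1}
\begin{split}
\frac2\pi\big(p'+p^2+\Real A\big)
&\le\Real\big(\omega'\,(T'-x\overline\omega)\big)-\pi\alpha^2\\
&\qquad+h\left(\frac{1-\pi}{2}+\frac{\pi x^2}{8}
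-\frac{\pi x}{2}\tan\frac{\pi x}{2}\right).
\end{split}
\end{equation}

To estimate the first term, observe that
\begin{align*}
|T'-x\overline\omega|^2&\le1-2x\alpha+x^2\le1+2x^2+\alpha^2\\
&\le(1+x^2)^2+\alpha^2(1-x^4)
\le\Big(1+x^2+\frac{\alpha^2}{2}(1-x^2)\Big)^2.
\end{align*}
The Schwarz--Pick inequality $|\omega'|\le h/(1-x^2)$ now gives
\begin{equation}\label{eq:pi2}
\Real\big(\omega'\,(T'-x\overline\omega)\big)
\le h\left(1+\frac{\alpha^2}{2}+\frac{2x^2}{1-x^2}\right).
\end{equation}
By the partial fraction expansion of the tangent,
\begin{equation}\label{eq:pi3}
\frac{\pi x}{2}\tan\frac{\pi x}{2}
=\sum_{n=1}^\infty\frac{2x^2}{(2n-1)^2-x^2}
\ge\frac{2x^2}{1-x^2}+\Big(\frac{\pi^2}{4}-2\Big)x^2.
\end{equation}
Since $\pi^2/4-2>\pi/8$, the estimates \eqref{eq:pi1}--\eqref{eq:pi3} combine
to
\[
\frac2\pi\big(p'+p^2+\Real A\big)
\le\frac{3-\pi}{2}\,h+\Big(\frac h2-\pi\Big)\alpha^2\le0.
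\]
This is \eqref{eq:riccati}, and hence $f$ is univalent. The functions
$e^{Mz}$ with $M>\pi$ show that the constant is best possible.

\end{document}
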